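# Axially symmetric solutions of the Yang–Mills–dilaton equations with arbitrary winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the static $SU(2)$ Yang–Mills–dilaton system
$$d_A^*(e^{2u}F_A)=0,\qquad \Delta u=e^{2u}|F_A|^2,\qquad\text{in }\mathbb R^3 .$$
For every integer $n\ge2$ we find a smooth, axially symmetric, non-spherical solution with finite energy and winding number $n$. Such solutions were computed numerically by Kleihaus and Kunz in 1996. The proof is variational. Its main obstacles are the degeneracy of the weight $e^{2u}$ and the presence of singular solutions with finite energy. We exclude singularities by a monotonicity formula, which shows that they cannot form below the energy of the abelian monopole.

## 1. Introduction

The Yang–Mills equations in $\mathbb R^3$ have no nontrivial solutions with finite energy, because dilating a connection lowers its energy. An attractive field can balance this repulsion. For gravity this was discovered by Bartnik and McKinnon [2] and proved by Smoller and Wasserman [23]. The same happens in flat space with a dilaton, a massless scalar field arising in the low energy limit of string theory. The static equations are then
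$$d_A^*(e^{2u}F_A)=0,\qquad \Delta u=e^{2u}|F_A|^2,\qquad\text{in }\mathbb R^3. \tag{$\mathcal P$}$$
Here $A$ is a one-form with values in $\mathfrak{su}(2)=(\mathbb R^3,\times)$, $F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j$, and $|F|^2=\sum_{i<j}|F_{ij}|^2$. System $(\mathcal P)$ is the Euler–Lagrange system of
$$E(u,A)=T+V,\qquad T=\int_{\mathbb R^3}|\nabla u|^2dx,\qquad V=\int_{\mathbb R^3}e^{2u}|F_A|^2dx .$$

Under spherical symmetry, $(\mathcal P)$ becomes a pair of ordinary differential equations. Lavrelashvili and Maison [14] and Bizoń [3] found a sequence of regular solutions of this pair. An existence proof and a classification are given in [16], and Oliynyk [20] studies their continuation to the gravitating case.

Later, Kleihaus and Kunz [10] used the axially symmetric ansatz of Manton [17] and Rebbi–Rossi [22], in which the fields turn $n$ times in the Lie algebra during one turn around the axis. For $n=2,3,4$ they obtained numerically non-spherical solutions, which they called *multisphalerons*. They also observed that the energies lie below $8\pi n$. This is the energy of the singular abelian monopole
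$$e^{-u}=1+\frac n{|x|},\qquad |F|=\frac{n}{|x|^2}. \tag{1.1}$$
The regularity of the numerical solutions on the axis was then debated [6, 9, 12]. For their gravitating counterparts, Kleihaus and Kunz [11] asked for an existence proof like the one available in the spherical case. To our knowledge no such proof has been given for $n\ge2$, even for $(\mathcal P)$.

The purpose of this paper is to give one for $(\mathcal P)$. A minimax approach was discussed heuristically in [3], and it meets three difficulties. First, $u$ need not be bounded from below, so a connection can concentrate at a point of the axis at no cost in energy. Second, a connection can spread out, again at no cost. Third, by (1.1), finite energy does not imply regularity.

We prove the following result.

**Theorem 1.1.** *For every integer $n\ge2$, system $(\mathcal P)$ has a smooth solution $(u,A)$, with $u\in D^{1,2}(\mathbb R^3)\cap L^\infty(\mathbb R^3)$, which is axially symmetric with winding number $n$ and satisfies*
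$$0<E(u,A)\le c_*:=\frac{2\pi^2}{e}\sqrt{6n^2+3}<8\pi n .$$
*The connection is irreducible and the solution is not spherically symmetric. Solutions with different $n$ are not related by gauge transformations and Euclidean motions.*

The winding number is defined after (2.1). For $n=2,3,4$ the bound $c_*/8\pi$ is approximately $1.50$, $2.18$, $2.87$, while the lowest values computed in [10] are $1.336$, $1.800$, $2.231$. We obtain one solution for each $n$. We do not treat the excited solutions of [10] or the coupling to gravity.

We first impose the constraint $u\ge-L$ and apply a mountain pass argument. The dilation parameter is treated as an extra variable, as in Jeanjean [8] and Hirata–Ikoma–Tanaka [7]. Struwe's monotonicity trick [24] makes the reaction of the constraint small. We then remove the constraint. The main tool is a monotonicity formula similar to the one for $-\Delta u=e^u$ (see [4]). Combined with Onofri's inequality, it keeps the zeros of the reduced Higgs field away from the axis. The final lower bound for $u$ uses Agmon's method [1] and a Busemann function of the hyperbolic plane. Convex functions of this kind are a basic tool for harmonic maps with prescribed singularities [15, 26].

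Section 2 contains the functional setting and the a priori estimates. In Section 3 we solve the constrained problem, and in Section 4 we prove Theorem 1.1.

Throughout, $n\ge2$ is fixed and $m_*:=c_*/8\pi<n$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$. An integral with no domain is over $\mathbb R^3$, and $\operatorname{div}$ and $\Delta$ are the three-dimensional operators. For a density $\mu$ we write $\mu(\Omega)=\int_\Omega\mu\,dx$, and $E(\Omega)$ is the energy in $\Omega$. We set $(\zeta,\zeta')=\operatorname{Re}\bar\zeta\zeta'$.

## 2. Functional framework and preliminary results

Let $(\rho,\varphi,z)$ be cylindrical coordinates and $\mathbb H=\{(\rho,z):\rho>0\}$. We identify subsets of $\mathbb H$ with the solids of revolution they generate. Norms on discs of $\mathbb H$ refer to $d\rho\,dz$. Put
$$\tau_1=(\cos n\varphi,\sin n\varphi,0),\qquad \tau_2=(-\sin n\varphi,\cos n\varphi,0),\qquad \tau_3=(0,0,1).$$
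For a function $\Phi:\mathbb H\to\mathbb C$ and a real one-form $a$ on $\mathbb H$, consider
$$A=-a\,\tau_2+\big((\operatorname{Re}\Phi-n)\tau_3+\operatorname{Im}\Phi\,\tau_1\big)\,d\varphi. \tag{2.1}$$
A smooth pair $(u,A)$ is *axially symmetric with winding number $n$* if $u=u(\rho,z)$ and, off the axis, $A$ is gauge equivalent to a form (2.1) with $|\Phi|\to n$ as $\rho\to0$.

The forms (2.1) are exactly those satisfying $g^*A=\pi(g)A$ for all $g\in O(2)$. Here $\pi$ sends the rotation by $t$ to the rotation by $nt$ around $\tau_3$, and the reflection $x_2\mapsto-x_2$ to $\operatorname{diag}(-1,1,-1)$. The change $(\Phi,a)\mapsto(e^{i\chi}\Phi,a+d\chi)$ is a gauge transformation. With $D=\nabla-ia$ and $b=\operatorname{curl}a$, one has $|F|^2=\rho^{-2}|D\Phi|^2+b^2$. We shall use the notation
$$f=|\Phi|,\qquad y=\rho e^{-u},\qquad \beta=e^ub,\qquad h=\rho e^{2u}b,\qquad \mu=e^{2u}|F|^2=y^{-2}|D\Phi|^2+\beta^2 .$$
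Where $f>0$ we also set $Q=\nabla\arg\Phi-a$. Then $\operatorname{curl}Q=-b$ and
$$\mu=y^{-2}|\nabla f|^2+\mu_Q,\qquad \mu_Q:=y^{-2}f^2|Q|^2+\beta^2 .$$

By symmetric criticality, off the axis the first equation of $(\mathcal P)$ is equivalent to
$$\int y^{-2}(D\Phi,D\zeta)\,dx=0,\qquad \int_{\mathbb H}h\operatorname{curl}\alpha\,d\rho dz=\int_{\mathbb H}\rho y^{-2}(i\Phi,D\Phi)\cdot\alpha\,d\rho dz \tag{2.2}$$
for all $\zeta,\alpha$ compactly supported in $\mathbb H$. In particular $|\nabla h|\le\rho y^{-2}f|D\Phi|$. The equations are invariant under the rescaling $(u,\Phi,a)\mapsto(u(\lambda\cdot)-\log\lambda,\Phi(\lambda\cdot),\lambda a(\lambda\cdot))$, which preserves the values of $f$ and $y$.

We often use Hardy's inequality
$$\int_0^\infty g^2\rho^{-3}d\rho\le\int_0^\infty (g')^2\rho^{-1}d\rho\qquad\text{if }g(0)=0. \tag{2.3}$$
We also fix cutoffs $\eta_j\to1$, compactly supported in $\mathbb H$, with $\rho|\nabla\eta_j|\le C$ and $\nabla\eta_j\to0$ pointwise.

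**Definition 2.1.** Let $L>0$. An *$L$-solution* is a triple $U=(u,\Phi,a)$, with $u=u(\rho,z)\in D^{1,2}(\mathbb R^3)$ and $(\Phi,a)\in H^1_{loc}(\mathbb H)$, such that (2.2) holds,
$$-L\le u\le0,\qquad E\le c_*,\qquad \int(n-f)^2\rho^{-4}dx<\infty,$$
and
$$\Delta u=\mu-\nu\ \text{ in }\mathbb R^3,\qquad 0\le\nu\le\mu,\qquad \nu=0\ \text{ where }u>-L. \tag{2.4}$$
We write $|\nu|=\nu(\mathbb R^3)$.

Testing (2.2) with $\eta_j^2(f-n)_+\Phi/f$ shows that every $L$-solution satisfies $f\le n$.

For a real function $g$, set
$$G=\log\frac{y^2+g^2}{y},\qquad \vartheta=2\arctan\frac gy,\qquad \mathbf p=\nabla\log y,\qquad \mathbf q=y^{-1}\nabla g .$$
A direct computation gives
$$\nabla G=\cos\vartheta\,\mathbf p+\sin\vartheta\,\mathbf q,\qquad \nabla\vartheta=(1+\cos\vartheta)\mathbf q-\sin\vartheta\,\mathbf p. \tag{2.5}$$

**Lemma 2.2.** *Let $u\le0$ be an axially symmetric function in $D^{1,2}$. Assume that $F\in L^2$ and $\int(n-f)^2\rho^{-4}dx<\infty$, and put $S=\log\big(1+(n-f)^2/y^2\big)$. For every $\rho'>0$ and every interval $I$,*
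$$4\pi\int_IS(\rho',z)\,dz\le E(\{\rho<\rho',\ z\in I\}).$$

*Proof.* Take $g=n-f$, so that $S=G-\log y$. For a.e. $z$ we have $g(0,z)=0$ and $\int g_\rho^2\rho^{-1}d\rho<\infty$. Hence $g=o(\rho)$, and $S\to0$ as $\rho\to0$ because $y\ge\rho$. By (2.5) and the identity $(1-\cos\vartheta)^2+\sin^2\vartheta=2(1-\cos\vartheta)$,
$$\rho S_\rho=(1-\cos\vartheta)\rho u_\rho+\sin\vartheta\,\frac{\rho g_\rho}y-(1-\cos\vartheta)\le\frac{\rho^2}2(u_\rho^2+\mu).$$
It remains to divide by $\rho$ and integrate. ∎

For $p=(\rho_p,z_p)\in\mathbb H$, let $\mathbb D_p^t$ be the disc with centre $p$ and radius $t\rho_p/20$. Let $u_p$ be the mean of $u$ on $\mathbb D_p^1$. The quantities
$$\mathcal E_p=\int_{\mathbb D_p^1}(|\nabla u|^2+\mu)\,d\rho dz,\qquad y_p=\rho_pe^{-u_p}$$
are invariant under rescaling.

**Lemma 2.3.** *Assume that, off the axis, (2.2) holds, $f\le n$, $u\in H^1_{loc}\cap L^\infty_{loc}$ and $0\le\Delta u\le\mu$.*

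(i) *We have*
$$\operatorname{osc}_{\mathbb D_p^{1/4}}f\le Cy_p\exp\Big(C\sqrt{\mathcal E_p}+\frac5{8\pi}\mathcal E_p\Big).$$
*If $|u|\le L$, this oscillation is also at most $C_Ly_p\sqrt{\mathcal E_p}$.*

(ii) *If $\mathcal E_p\le\Lambda$, then $|u-u_p|\le C_\Lambda$ on $\mathbb D_p^{1/8}$.*

(iii) *Assume in addition that $y_p\ge1/\Lambda$ and $y_p^2\int_{\mathbb D^1_p}\mu\,d\rho dz\le\Lambda$. After rescaling to $\rho_p=1$ and changing gauge, $u-u_p$ is bounded in $C^{1,1/2}(\mathbb D_p^{1/16})$ and $(\Phi,a)$ in $C^{2,1/2}(\mathbb D_p^{1/16})$, in terms of $\Lambda$. In particular $\rho|D\Phi|+\rho^2|b|\le C_\Lambda$ there.*

*Proof.* We rescale to $\rho_p=1$ and write $\mathbb D^t=\mathbb D^t_p$, $\mathcal E=\mathcal E_p$.

(i) Put $\omega=e^{u-u_p}$, $\Gamma=\|\omega^{-1}\|_{L^5(\mathbb D^{1/2})}$ and $\Gamma'=\sup_{\mathbb D^{1/2}}\omega$. Since $u$ is subharmonic, $\Gamma'\le e^{C\sqrt{\mathcal E}}$. Write $u=u_0+u_1$, with $u_0\in H^1_0(\mathbb D^1)$ and $u_1$ harmonic in the plane. Then $|u_1-u_p|\le C\sqrt{\mathcal E}$ on $\mathbb D^{1/2}$. Moser's inequality [19] gives $\int e^{5|u_0|}\le Ce^{25\mathcal E/16\pi}$. Thus
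$$\Gamma\le C\exp\Big(C\sqrt{\mathcal E}+\frac{5}{16\pi}\mathcal E\Big).$$

Let $\varepsilon=y_p\Gamma\sqrt{\mathcal E}$. By Hölder's inequality, $D\Phi$ and $b$ are $O(\varepsilon)$ in $L^{10/7}(\mathbb D^{1/2})$. Choose the gauge $a=\nabla^\perp\xi$ with $\xi\in H^1_0(\mathbb D^{1/2})$. Then $\|a\|_5+\|\nabla\Phi\|_1\le C\varepsilon$. Hence there are $t\in(1/4,1/2)$ and $\Phi_0\in\mathbb C$, with $|\Phi_0|\le n$, such that $\Psi=\Phi-\Phi_0$ satisfies $|\Psi|\le k_0:=C\varepsilon$ on $\partial\mathbb D^t$.

For $k>k_0$, let $\Omega_k=\{|\Psi|>k\}\cap\mathbb D^t$ and test (2.2) with $\zeta=(1-k/|\Psi|)\Psi1_{\Omega_k}$. We have $D\Psi=D\Phi+ia\Phi_0$ and $(D\Psi,D\zeta)\ge|D\zeta|^2$. Therefore
$$\|\omega D\zeta\|_2^2\le C\|\omega a\|_{L^2(\Omega_k)}^2\le C(\Gamma'\varepsilon)^2|\Omega_k|^{3/5}.$$
The embedding $W^{1,1}_0\subset L^2$ now gives, for $k'>k$,
$$(k'-k)|\Omega_{k'}|^{1/2}\le C\|D\zeta\|_1\le C\|\omega^{-1}\|_{L^2(\Omega_k)}\|\omega D\zeta\|_2\le C\Gamma\Gamma'\varepsilon|\Omega_k|^{3/5}.$$
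Since $3/5>1/2$, Stampacchia's iteration lemma [13] yields
$$|\Psi|\le Cy_p\Gamma^2\Gamma'\sqrt{\mathcal E}\qquad\text{on }\mathbb D^{1/4}.$$
Both assertions follow.

(ii) Here constants depend on $\Lambda$. On $\mathbb D^{1/4}$ we have $y\ge cy_p$, $|\Psi|\le Cy_p$ and $\|a\|_5\le Cy_p$, and $y/y_p$ is bounded in every $L^q$ with $q<\infty$. Moreover $y_ph$ is bounded in $H^1$. Hence $\beta=hy/\rho^2$ is bounded in every such $L^q$.

Put $P=y^2+2|\Psi|^2$, so that $1\le P/y^2\le C$. We know that $\Delta\log y\ge-\mu$ and, by (2.2),
$$\operatorname{div}\big(2y^{-2}(\Psi,D\Phi)\big)=2y^{-2}(D\Psi,D\Phi)\ge y^{-2}|D\Phi|^2-n^2y^{-2}|a|^2 .$$
Adding these inequalities, we get
$$\operatorname{div}\Big(\frac P{2y^2}\nabla\log P-2y^{-2}(\Psi,ia\Phi_0)\Big)\ge-\beta^2-n^2y^{-2}|a|^2 .$$
The second vector field is bounded in $L^5$, and the right side in $L^{5/2}$. The local maximum principle [5, Theorem 8.17] bounds $\log(P/y_p^2)$ from above on $\mathbb D^{1/8}$. So $y\le Cy_p$ there.

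(iii) Now $y\asymp y_p$ on $\mathbb D^{1/8}$, and $D\Phi$ and $b$ are bounded in $L^2$. Hence $y_p^2h$ is bounded in $H^1$. It follows that $b$ is bounded in every $L^q$ and, in the Coulomb gauge, $a$ in every $W^{1,q}$. The first equation in (2.2) is uniformly elliptic, so Meyers' estimate [18] bounds $\nabla\Phi$ in $L^q$ for some $q>2$. Then $\Delta u$ is bounded in $L^{q/2}$ and $u$ is Hölder continuous. Schauder and Calderón–Zygmund estimates bound successively $\Phi,h$ in $C^{1,\alpha}$, $u-u_p$ in every $W^{2,q}$, and $a,\Phi$ in $C^{2,1/2}$, on smaller discs. ∎

Near the axis we work in three dimensions. We recall Uhlenbeck's theorem [25]. There is $\varepsilon_U>0$ such that every $A\in H^1(B_r)$ with $r\|F_A\|^2_{L^2(B_r)}\le\varepsilon_U$ is gauge equivalent to a connection satisfying $d^*A=0$ and $\|A\|_{H^1}\le C_r\|F_A\|_2$.

**Lemma 2.4.** *Let $A_k$ be connections in Uhlenbeck's gauge on a ball $B$, with $\delta_k=\|F_{A_k}\|_{L^2(B)}$ positive and bounded. Let $W_k$ be functions lying between two positive constants and converging a.e. If*
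$$\|d_{A_k}^*(W_kF_{A_k})\|_{H^{-1}(B)}=o(\delta_k),$$
*then, along a subsequence, $A_k/\delta_k$ converges in $H^1_{loc}(B)$ and $F_{A_k}/\delta_k$ in $L^2_{loc}(B)$.*

*Proof.* Along a subsequence, $\alpha_k=A_k/\delta_k$ converges to some $\alpha$, weakly in $H^1$ and strongly in $L^4$. So $F_{A_k}/\delta_k-d\alpha_k$ converges in $L^2$. Testing the equation with $\eta^2(\alpha_k-\alpha)$, where $\eta\in C_c^\infty(B)$, gives $\int\eta^2W_k|d(\alpha_k-\alpha)|^2\to0$. We conclude because $d^*(\alpha_k-\alpha)=0$. ∎

**Proposition 2.5.** *Let $U$ be an $L$-solution. Then $f\to n$ uniformly as $\rho\to0$, and $u\in W^{2,q}_{loc}(\mathbb R^3)$ for all $q<\infty$. Up to gauge, (2.1) extends across the axis, in local gauges, as a $C^2$ solution of $d_A^*(e^{2u}F_A)=0$. If $\nu=0$, we obtain a smooth solution of $(\mathcal P)$ on $\mathbb R^3$.*

*Proof.* Here constants may depend on $L$. Off the axis we apply Lemma 2.3.

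*Step 1: extension.* Since $y_p\le C\rho_p$ and $\mathcal E_p\le C/\rho_p$, the oscillation of $f$ on $\mathbb D_p^{1/4}$ is $O(\sqrt{\rho_p})$. By (2.3), the mean of $(n-f)^2$ on this disc is $O(\rho_p)$. Thus $f\to n$ uniformly.

In a tube around the axis we may therefore choose the gauge $\Phi=f$, $a=-Q$. Then $|A|/\rho\le C|F|+(n-f)/\rho^2$ belongs to $L^2$. Let $\chi_\delta(\rho)$ vanish for $\rho<\delta$ and equal $1$ for $\rho>2\delta$, with $|\chi_\delta'|\le2/\delta$. The connections $\chi_\delta A$ are locally in $H^1$. Since $0\le f\le n$, their curvatures are bounded by $C(|F|+|A|/\rho)$.

On a small ball centred on the axis, put them in Uhlenbeck's gauge and let $\delta\to0$. The weak limit is an $H^1$ connection, gauge equivalent to $A$ off the axis. It solves the equation in the whole ball, because a line has zero capacity.

*Step 2: continuity of $u$.* Let $m(x,r)=r^{-1}\int_{B_r(x)}|F|^2$, and let $\omega(x,r)$ be the mean oscillation of $u$ on $B_r(x)$. We claim that for every $\gamma\in(0,1/2)$ there is $\varepsilon>0$ such that
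$$m(x,\gamma r)\le C\gamma^2m(x,r)\qquad\text{whenever }r+\omega(x,r)\le\varepsilon, \tag{2.6}$$
with $C$ independent of $\gamma$. Otherwise, dilate a sequence of counterexamples to the unit ball and apply Lemma 2.4. Here $\delta_k\to0$ and the weights tend to a constant. The limit $\alpha$ therefore satisfies $d^*d\alpha=0$ and $d^*\alpha=0$. It is harmonic, so $\int_{B_\gamma}|d\alpha|^2\le C\gamma^3$, a contradiction.

Next, subtract from $u$ the Newtonian potential of $1_{B_r(x)}\Delta u$. Since $0\le\Delta u\le|F|^2$, we find
$$\omega(x,\gamma r)\le C\gamma\,\omega(x,r)+C\gamma^{-3}m(x,r). \tag{2.7}$$
Fix $\gamma$ with $C\gamma\le1/4$. Every point $x_0$ is a Lebesgue point of the bounded subharmonic function $u$. Thus $\omega(x_0,r)\to0$, and then $m(x_0,r)\to0$ by (2.6). So $\omega+4C\gamma^{-3}m$ is small at one small radius, for all centres near $x_0$. By (2.6) and (2.7), it is at least halved each time the radius is multiplied by $\gamma$. Campanato's criterion shows that $u$ is Hölder continuous.

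*Step 3: higher regularity.* In Uhlenbeck's gauge, $d^*(e^{2u}dA)+dd^*A$ equals lower order terms belonging to $W^{-1,3}$. This is an elliptic system with Hölder coefficients. We obtain successively $A\in W^{1,3}$, $A\in W^{1,q}$ for all $q$, $u\in W^{2,q}$ and $A\in C^{2,\alpha}$. If $\nu=0$, the bootstrap continues indefinitely. Gauge transformations between smooth connections are smooth, also across the axis, and every bundle over $\mathbb R^3$ is trivial. ∎

In particular $F$ is locally bounded. Since $|\nabla f|\le\rho|F|$, we have $n-f=O(\rho^2)$ locally.

By (2.4), $\nu\nabla u=0$ a.e. The equations and the Bianchi identity then show that the stress tensor is divergence free. As the energy is finite, every Lipschitz vector field $\xi$ on $\mathbb R^3$ satisfies
$$\int\Big[(|\nabla u|^2+\mu)\operatorname{div}\xi-2\big(\partial_iu\,\partial_ju+e^{2u}F_{ik}\cdot F_{jk}\big)\partial_i\xi_j\Big]dx=0. \tag{2.8}$$

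For $x$ on the axis, let $\bar u(x,r)$ be the mean of $u$ on $\partial B_r(x)$, and define
$$\psi=\bar u-\log r,\qquad \Theta=\frac{E(B_r(x))}r,\qquad M=\Theta-8\pi\psi,$$
$$K(x,r)=\int_{\partial B_r(x)}\Big[\Big(\partial_ru-\frac1r\Big)^2+y^{-2}|D_r\Phi|^2+\beta^2\Big].$$
These quantities are invariant under rescaling.

**Proposition 2.6.** *Every $L$-solution satisfies $T=V$. Moreover, for $x$ on the axis and $r>0$,*
$$r\,\partial_rM=2K-\frac2r\nu(B_r), \tag{2.9}$$
$$\Theta\le-8\pi\bar u+\frac{2|\nu|}r, \tag{2.10}$$
$$M\le8\pi\big(1+\log(r+m_*)\big)+\frac{2|\nu|}r, \tag{2.11}$$
$$M+K\ge8\pi\Big(1+\log\big(n-\min_{\partial B_r(x)}f\big)\Big). \tag{2.12}$$

*Proof.* We may take $x=0$. The choice $\xi(x)=x$ in (2.8) gives $T=V$. Radial fields give
$$E(B_r)-2\mu(B_r)=r\int_{\partial B_r}\big(|\nabla u|^2+\mu-2(\partial_ru)^2-2e^{2u}|\iota_{\partial_r}F|^2\big), \tag{2.13}$$
where $e^{2u}|\iota_{\partial_r}F|^2=y^{-2}|D_r\Phi|^2+\beta^2$. Let $j(r)=r\partial_r\bar u$. By (2.4), $\mu(B_r)=4\pi rj+\nu(B_r)$. Hence
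$$r\,\partial_r\Theta=2\int_{\partial B_r}\big((\partial_ru)^2+e^{2u}|\iota_{\partial_r}F|^2\big)-8\pi j-\frac2r\nu(B_r).$$
This is (2.9). Dropping the first term and integrating from $r$ to $\infty$ gives (2.10).

To prove (2.11), observe that
$$K\ge4\pi(1-j)^2,\qquad \int_0^\infty j^2ds\le\frac T{4\pi}\le m_*,\qquad (1-j)^2+\frac s{m_*}j^2\ge\frac s{s+m_*}.$$
Therefore
$$2\int_r^RK\,\frac{ds}s\ge8\pi\Big(\log\frac{R+m_*}{r+m_*}-1\Big).$$
Since $M(R)=8\pi\log R+o(1)$ as $R\to\infty$, (2.11) follows from (2.9).

Finally, let $\nabla_\top u$ and $F_\top$ be the parts tangent to the sphere. Identity (2.13) can be written as
$$M+K=4\pi+\int_{\partial B_r}\big(|\nabla_\top u|^2+e^{2u}|F_\top|^2\big)-8\pi\psi+\frac2r\nu(B_r).$$
Let $q=n-\min_{\partial B_r}f$. The integral of $|F_\top|$ over the sphere is $2\pi$ times the integral of the tangential part of $D\Phi$, in modulus, along a meridian. Since $f=n$ at both poles, it is at least $4\pi q$. If $Y$ is the mean of $r^2e^{-2u}$ on the sphere, the Cauchy–Schwarz inequality gives $\int_{\partial B_r}e^{2u}|F_\top|^2\ge4\pi q^2/Y$.

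Onofri's inequality [21] states that
$$\log\frac1{4\pi}\int_{S^2}e^{2v}\le\frac1{4\pi}\int_{S^2}(|\nabla v|^2+2v).$$
With $v=\log r-u$, it gives $\int_{\partial B_r}|\nabla_\top u|^2-8\pi\psi\ge4\pi\log Y$. We conclude because $\log Y+q^2/Y\ge1+2\log q$. ∎

The next lemma gives control at the points where $f$ is small. For $p\in\mathbb H$ we put $x_p=(0,0,z_p)$, $r_p=\frac{21}{20}\rho_p$ and $B_p=B_{r_p}(x_p)$. Note that $\mathbb D_p^1\subset B_p$.

**Lemma 2.7.** *For every $C_0$ there is $C_1$, independent of $L$, with the following property. If an $L$-solution satisfies $f(p)\le3/4$ and $M(x_p,r_p)\le C_0$, then*
$$|\psi(x_p,r_p)|+\Theta(x_p,r_p)+\mathcal E_p+|\log y_p|\le C_1 .$$

*Proof.* Rescale to $p=(1,0)$ and write $\psi=\psi(x_p,r_p)$. By hypothesis $0\le\Theta\le8\pi\psi+C_0$. The Poincaré and trace inequalities give $\log y_p=-\psi+O(1+\sqrt\Theta)$. It is therefore enough to bound $\psi$ from above.

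Suppose that $\psi\to+\infty$ along a sequence. Then
$$E(B_p)\le\tfrac{42}5\pi\psi+O(1),\qquad \mathcal E_p\le\tfrac{84}{19}\psi+O(1). \tag{2.14}$$
Since $\frac5{8\pi}\cdot\frac{84}{19}<1$, Lemma 2.3(i) shows that the oscillation of $f$ on $\mathbb D_p^{1/4}$ tends to zero. So $n-f\ge1$ on this disc, and the mean of $S$ on it is at least $2\psi-O(\sqrt\psi)$.

By (2.5), $|\nabla S|\le2(|\nabla\log y|^2+\mu)^{1/2}$. Thus $\|\nabla S\|_2=O(\sqrt\psi)$ on the planar domain $\{\rho>1/4,\ \rho^2+z^2<r_p^2\}$. By the Poincaré inequality, the mean of $S$ on $(\frac14,\frac12)\times(-\frac34,\frac34)$ is also at least $2\psi-O(\sqrt\psi)$. The inequality of Lemma 2.2 is invariant under rescaling, and it now gives
$$E(B_p)\ge12\pi\psi-O(\sqrt\psi).$$
This contradicts (2.14). ∎

We close the section with three integral estimates. For $\kappa\in(0,3/4]$, set
$$g_\kappa=\begin{cases}n-f&\text{if }f>\kappa,\\ n-\dfrac{f^2+\kappa^2}{2\kappa}&\text{if }f\le\kappa,\end{cases}\qquad R_\kappa=\begin{cases}\mu_Q&\text{if }f>\kappa,\\ \mu&\text{if }f\le\kappa,\end{cases}$$
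$$\sigma_\kappa=\log\big(e^{-u}+e^ug_\kappa^2\rho^{-2}\big).$$

**Lemma 2.8.** (i) *Let $(\Phi,a)\in C^2(\mathbb H)$ solve (2.2), with $V<\infty$. If $\eta\ge0$ vanishes on $\{f\le\kappa\}$, and $\eta$ and $\rho|\nabla\eta|$ are bounded, then*
$$\int\eta\mu_Q\le\int\frac{\rho|\nabla\eta|}f\,|\beta|\,(\mu_Q-\beta^2)^{1/2}\le\int\frac{\rho|\nabla\eta|}{2f}\,\mu_Q. \tag{2.15}$$

(ii) *Every $L$-solution satisfies $V\le C_\kappa\int R_\kappa$ and*
$$\Delta\sigma_\kappa\ge-C_\kappa R_\kappa-\nu\qquad\text{in }\mathcal D'(\mathbb R^3). \tag{2.16}$$

*Proof.* (i) For compactly supported $\eta$, take $\alpha=\eta Q$ in (2.2). We obtain
$$\int_{\mathbb H}\eta\mu_Q\,\rho\,d\rho dz=\int_{\mathbb H}h\,d\eta\wedge Q .$$
Since $h=\rho^2\beta/y$, this gives (2.15). In general we use $\eta\eta_j$ and let $j\to\infty$.

(ii) Write $g=g_\kappa$. Testing (2.2) with multiples of $\Phi/\max\{f,\kappa\}$, we find that $-\operatorname{div}(y^{-2}\nabla g)$ equals $y^{-2}f|Q|^2$ where $f>\kappa$, and $y^{-2}|D\Phi|^2/\kappa$ elsewhere. Therefore
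$$|\operatorname{div}(y^{-2}\nabla g)|\le R_\kappa/\kappa,\qquad 0\le\mu-|\mathbf q|^2\le R_\kappa .$$
Multiplying the equation by $\eta_j^2g$ and using (2.3), we get $\int|\mathbf q|^2\le C_\kappa\int R_\kappa$. This proves the bound for $V$.

Off the axis, $\sigma_\kappa=G-\log\rho$ and $\Delta\log y=\nu-\mu$. By (2.5),
$$\Delta\sigma_\kappa=|\cos\vartheta\,\mathbf q-\sin\vartheta\,\mathbf p|^2+\cos\vartheta\,(|\mathbf q|^2-\mu+\nu)+y\sin\vartheta\operatorname{div}(y^{-2}\nabla g).$$
As $|y\sin\vartheta|\le2n$, (2.16) holds off the axis. By Proposition 2.5, $\sigma_\kappa$ and $\mu$ are locally bounded in $\mathbb R^3$. The inequality thus extends across the axis, which is a polar set. ∎

## 3. The truncated problem

In this section we add the symmetry $z\mapsto-z$, on which $\pi$ takes the value $\operatorname{diag}(-1,-1,1)$. This means that $\Phi(\rho,-z)=\overline{\Phi(\rho,z)}$, that $a_\rho$ is odd in $z$ and that $a_z$ is even. Let $H^1_{sym}$ be the space of forms (2.1) in $H^1(\mathbb R^3)$ with this symmetry.

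We need a reference connection. In polar coordinates $\rho=r\sin\theta$, $z=r\cos\theta$, let
$$w=\frac{1-r^2}{1+r^2},\qquad \Phi^*=ne^{-i\theta}(\cos\theta+iw\sin\theta),\qquad a^*=(w-1)\,d\theta .$$
Its curvature satisfies
$$|F^*|^2=\frac{n^2(1-w^2)^2}{r^4}+\frac{(n^2+1)(w')^2}{r^2}=\frac{16(2n^2+1)}{(1+r^2)^4}.$$
We have $|\Phi^*/n-1|\le1/2$ for $\sin\theta\le1/4$. Apply the gauge transformation with phase $-\chi(\sin\theta)\arg\Phi^*$, where $\chi$ is smooth, equals $1$ on $[0,1/8]$ and vanishes on $[1/4,1]$. Call $A^*$ the resulting form (2.1).

Near the poles the new fields are $\Phi=f$ and $a=-Q$, so the coefficients of $A^*$ are $O(\sin\theta)$. They are also $O(r)$ at the origin, and it follows that $A^*$ is Lipschitz on $\mathbb R^3$. At infinity $A^*$ differs from a field homogeneous of degree $-1$ by $O(r^{-3})$, with gradient $O(r^{-4})$. On the plane $z=0$ we have $\Phi=nw$.

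Set $X=A^*+H^1_{sym}$. The dilations $A_\lambda(x)=\lambda^{-1}A(x/\lambda)$ act continuously on $X$, and
$$E(u(\cdot/\lambda),A_\lambda)=\lambda T+\lambda^{-1}V .$$
Every $A\in X$ has $F_A\in L^2$. Since $|n-f|\le\rho|A|$, we have $f=n$ on the axis, and (2.3) applies to $n-f$.

For $A\in X$, define
$$J_L(A)=\min\{E(u,A):u\in D^{1,2}(\mathbb R^3),\ u\ge-L\}.$$
The energy is strongly convex in $u$. Hence the minimizer $u_A$ is unique, symmetric and nonpositive, and both $J_L(A)$ and $u_A\in D^{1,2}$ depend continuously on $A$.

The function $u_A$ also minimizes $\int|\nabla u|^2+e^{2\max\{u,-L\}}|F_A|^2$ without constraint. The Euler inequality of this convex functional is (2.4), with some density $\nu_A$. By convexity,
$$J_{L-\delta}(A)-J_L(A)\ge2\int\nu_A\,(\tilde u-u_A)\ge2\delta|\nu_A|, \tag{3.1}$$
where $\tilde u$ is the minimizer for $J_{L-\delta}(A)$.

**Lemma 3.1.** *There are $c_0,L_0>0$ and $A_0,A_1\in X$ such that, for all $L\ge L_0$,*
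$$\max\{J_L(A_0),J_L(A_1)\}<c_0\le c_L:=\inf_\gamma\max_{t\in[0,1]}J_L(\gamma(t))\le c_*,$$
*where $\gamma$ runs over the continuous paths in $X$ from $A_0$ to $A_1$.*

*Proof.* The trace $\Phi(\rho,0)$ is real, and $\ell(A)=\int_1^2\Phi(\rho,0)\,d\rho$ is continuous on $X$. We claim that $J_L\ge c_0>0$ on $\{\ell=0\}$, with $c_0$ independent of $L$.

Otherwise there is a sequence with $u_k\le0$, $\ell(A_k)=0$ and $E(u_k,A_k)\to0$. Let $\mathbb D\subset\mathbb H$ be the disc with diameter $[1,2]\times\{0\}$. There $u_k\to0$ in $H^1$, so $e^{-u_k}$ is bounded in $L^5$. Hence $D\Phi_k$ and $b_k$ tend to zero in $L^{10/7}(\mathbb D)$. By Lemma 2.2, $f_k\to n$ in measure, and so in $W^{1,10/7}(\mathbb D)$.

Pass to the gauge $a_k=\nabla^\perp\xi_k$ with $\xi_k\in H^1_0(\mathbb D)$. The gauge function can be taken odd in $z$, so the trace of $\Phi_k$ does not change. Now $a_k\to0$ in $L^5$, and a subsequence of $\Phi_k$ converges in $W^{1,1}(\mathbb D)$ to a constant of modulus $n$. Then $|\ell(A_k)|\to n$, a contradiction.

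For the upper bound, let $\chi_0=(1+r^2)^{-1/2}$, so that $\|\nabla\chi_0\|_2^2=3\pi^2/4$. Put $v(t)=\int e^{-2t\chi_0}|F^*|^2$. For each $\lambda>0$, there is a unique $t=t(\lambda)>0$ with $\frac34\pi^2\lambda^2t^2=v(t)$. Since $t^2e^{-2t\chi_0}\le e^{-2}\chi_0^{-2}$,
$$E\big(-t\chi_0(\cdot/\lambda),A^*_\lambda\big)=\pi\sqrt{3t^2v(t)}\le\frac{\pi}{e}\Big(3\int\chi_0^{-2}|F^*|^2\Big)^{1/2}=c_* .$$
By dominated convergence, this energy tends to zero as $\lambda\to0$ and as $\lambda\to\infty$. In these two limits $\ell(A^*_\lambda)$ tends to $-n$ and to $n$, respectively. It suffices to take $A_0=A^*_{\lambda_0}$ and $A_1=A^*_{\lambda_1}$, with $\lambda_0$ small and $\lambda_1$ large, and $L_0=t(\lambda_0)$. ∎

For $\alpha\in H^1$ we use the gauge invariant norm $\|\alpha\|_A^2=\int|\nabla_A\alpha|^2+|\alpha|^2$. We set
$$J_L'(A)\alpha=2\int e^{2u_A}\langle F_A,d_A\alpha\rangle .$$

**Proposition 3.2.** *For every $\varepsilon>0$ there are $L>L_0$ and a sequence $A_k\in X$ such that, with $u_k=u_{A_k}$ and $\nu_k=\nu_{A_k}$,*

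1. $J_L(A_k)\to c_L$ *and* $|\nu_k|\le\varepsilon$;
2. $\sup\{|J_L'(A_k)\alpha|:\alpha\in H^1,\ \|\alpha\|_{A_k}\le1\}\to0$;
3. $T(u_k)-V(u_k,A_k)\to0$.

*Proof.* Kato's inequality gives $\|\alpha\|_4\le C\|\alpha\|_A$. Let $J_L(A)\le c_*+1$, $\alpha\in H^1_{sym}$ and $|s|+\|\alpha\|_A\le1$. Using the dilation of $u_A$ as a competitor, we get
$$J_L\big((A+\alpha)_{e^s}\big)\le J_L(A)+d(A;s,\alpha)+C(|s|+\|\alpha\|_A)^2, \tag{3.2}$$
where $C\ge1$ and $d(A;s,\alpha)=s(T-V)+J'_L(A)\alpha$ is continuous in $A$.

The function $L\mapsto c_L$ is bounded and nonincreasing. Choose $L>L_0$ at which its derivative exists and is larger than $-\varepsilon/2$. For small $\delta>0$ there is a path $\gamma$ with $\max J_{L-\delta}\circ\gamma\le c_L+\varepsilon\delta$. The compact set
$$\mathcal T=\{t:J_L(\gamma(t))\ge c_L-\varepsilon\delta\}$$
does not contain $0$ or $1$. By (3.1), $|\nu_{\gamma(t)}|\le\varepsilon$ on $\mathcal T$.

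Suppose that for each $t\in\mathcal T$ there is $(s,\alpha)\in\mathbb R\times H^1_{sym}$ with $|s|+\|\alpha\|_{\gamma(t)}<1$ and $d(\gamma(t);s,\alpha)<-\delta^{1/4}$. A partition of unity then gives continuous functions $s(t)$, $\alpha(t)$ and $\omega(t)\in[0,1]$, with $\omega=1$ on $\mathcal T$ and $\omega(0)=\omega(1)=0$, such that
$$|s|+\|\alpha\|_{\gamma}\le\omega,\qquad d(\gamma;s,\alpha)\le-\delta^{1/4}\omega .$$
Apply (3.2) to $\frac{\delta^{1/4}}{2C}(s,\alpha)$. We obtain an admissible path on which $J_L$ is lowered by at least $\sqrt\delta\,\omega/4C$. For small $\delta$ its maximum is below $c_L$, which is impossible.

Letting $\delta\to0$, we find the required sequence, with $\alpha$ restricted to $H^1_{sym}$ in 2. Averaging over the symmetry group removes this restriction. ∎

**Proposition 3.3.** *For every $\varepsilon>0$ there are $L$ and an $L$-solution with $|\nu|<\varepsilon E$.*

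*Proof.* Suppose not. Take $L$ and $A_k$ from Proposition 3.2, with $|\nu_k|\le\varepsilon c_0/2$. In this proof constants may depend on $L$. The curvatures $F_k$ are bounded in $L^2$. Cover $\mathbb R^3$ by balls $B_i$ of a fixed small radius, so that the balls $2B_i$ have bounded overlap and Uhlenbeck's theorem applies on each of them.

*Step 1: local limits.* Translate the sequence arbitrarily along the axis. Along a subsequence, $u_k\to u$ weakly in $D^{1,2}$ and a.e. By (2.3) and a diagonal argument with Coulomb gauges, we may also assume that $(\Phi_k,a_k)\rightharpoonup(\Phi,a)$ in $H^1_{loc}(\mathbb H)$. The limit solves (2.2).

By Lemma 2.4, the curvatures converge in $L^2_{loc}(\mathbb R^3)$ in Uhlenbeck's gauges. Off the axis, the transformations between the two gauges are locally bounded in $W^{1,6}$, so they subconverge uniformly. Therefore $\mu_k\to\mu$ in $L^1_{loc}(\mathbb R^3)$. Since $0\le\nu_k\le\mu_k$, we may assume that $\nu_k\rightharpoonup\nu$ weakly in $L^1_{loc}$. The relation $\nu_k(u_k+L)=0$ passes to the limit. Thus the limit is an $L$-solution, possibly trivial.

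*Step 2: the remaining balls.* Let $\varepsilon_{k,i}$ be the norm of $J'_L(A_k)$ on forms supported in $2B_i$. By bounded overlap, $\sum_i\varepsilon_{k,i}^2\to0$. For every $\eta>0$ there is $\delta>0$ such that
$$\int_{B_i}|u_k|^6<\delta\ \text{ and }\ \varepsilon_{k,i}\le\delta\|F_k\|_{L^2(2B_i)}\quad\Longrightarrow\quad\int_{B_i}|u_k|\mu_k\le\eta\int_{2B_i}|F_k|^2 .$$
Indeed, along a sequence of counterexamples with $\delta\to0$, Lemma 2.4 makes $|F_k|^2/\|F_k\|^2_{L^2(2B_i)}$ equi-integrable on $B_i$. At the same time $u_k$ is bounded and tends to zero in measure, which is a contradiction.

The balls violating the second condition contribute at most $L\delta^{-2}\sum_i\varepsilon^2_{k,i}=o(1)$ to $\int|u_k|\mu_k$. The balls violating the first are at most $C/\delta$ in number. By axial symmetry, they lie at bounded distance from the axis. Along a subsequence they are contained in finitely many balls of fixed radius, whose centres are on the axis and diverge from each other.

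*Step 3: conclusion.* Let $U^1,\dots,U^N$ be the limits obtained at these centres. By (2.4), $T=\int|u|(\mu-\nu)$ for $u_k$ and for each $U^j$. Hence
$$c_L=2\lim T(u_k)\le C\eta+2\sum_jT(U^j)=C\eta+\sum_jE(U^j)\le C\eta+\frac1\varepsilon\sum_j|\nu^j|\le C\eta+\frac{c_0}2 .$$
For small $\eta$ this contradicts $c_L\ge c_0$. ∎

We now show that these solutions neither collapse onto the axis nor spread out. Let $d_{\mathbb H}$ be the distance of the hyperbolic metric $\rho^{-2}(d\rho^2+dz^2)$. For $Z\subset\mathbb H$, put
$$N(Z)=\{d_{\mathbb H}(\cdot,Z)<10^{-3}\},\qquad \eta_Z=\min\{1,10^3d_{\mathbb H}(\cdot,Z)\}.$$
Note that $N(\{p\})\subset\mathbb D_p^{1/16}$ and $\rho|\nabla\eta_Z|\le10^3\,1_{N(Z)}$.

**Lemma 3.4.** *There are $0<\rho_0<\rho_1$ and $C$, independent of $L$, such that every $L$-solution with $f>3/4$ on $\{\rho_0\le\rho\le\rho_1\}$ satisfies $E\le C|\nu|$.*

*Proof.* Let $Z=\{f\le3/4\}$. By Lemma 2.8, with $\kappa=3/4$ and $\eta=\eta_Z$,
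$$E=2V\le C\mu(N(Z))\le C\mu(N(Z_0))+C\mu(N(Z_1)), \tag{3.3}$$
where $Z_0=Z\cap\{\rho<\rho_0\}$ and $Z_1=Z\cap\{\rho>\rho_1\}$.

*Step 1: the set $Z_0$.* Fix $\Lambda>1$. Consider first the points $p\in Z_0$ with $E(B_p)\ge\Lambda r_p$. By Vitali's lemma, their balls $B_p$ are covered by balls whose radii have sum at most $5E/\Lambda$. The union therefore has Newtonian capacity at most $CE/\Lambda$.

At the other points of $Z_0$, either $\psi(x_p,r_p)\le0$ or $M(x_p,r_p)\le\Lambda$. By Lemma 2.7, $\bar u(x_p,r_p)\le\log r_p+C_\Lambda$. Since $u\le0$ is subharmonic, Poisson's formula gives $u\le c\,\bar u(x_p,r_p)$ on $\mathbb D_p^{1/16}$. If $\rho_0$ is small in terms of $\Lambda$, then $u\le-\sqrt\Lambda$ there.

Combining a capacitary function with $\min\{1,|u|/\sqrt\Lambda\}$, we obtain $\zeta\in D^{1,2}$ with $0\le\zeta\le1$, $\zeta=1$ on $N(Z_0)$ and $\|\nabla\zeta\|_2^2\le CE/\Lambda$. Testing (2.4) with $\zeta$ gives
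$$\mu(N(Z_0))\le|\nu|+CE/\sqrt\Lambda. \tag{3.4}$$

*Step 2: estimates far from the axis.* Let $\rho_p\ge1$. Then $\mathcal E_p\le C/\rho_p$ and $|u_p|\le C$, so $y_p\asymp\rho_p$. Test (2.2) with $\eta^2\Phi$, where $\eta$ is a cutoff equal to $1$ on $\mathbb D_p^1$. Since $y\ge\rho$, we get
$$\int_{\mathbb D_p^1}y^{-2}|D\Phi|^2d\rho dz\le C\rho_p^{-2},\qquad\text{and so}\qquad\|\nabla h\|_{L^2(\mathbb D_p^1)}\le C\rho_p^{-1}.$$
As $|h|\le\rho|\beta|$, the mean of $h$ on $\mathbb D_p^1$ is $O(\sqrt{\mathcal E_p})$. It thus tends to zero as $\rho_p\to\infty$. Summing along a chain of overlapping discs going to $\rho=\infty$, we find that this mean is $O(\rho_p^{-1})$.

Since $\beta=he^{-u}/\rho$, the Sobolev and Moser inequalities give $\int_{\mathbb D_p^1}\beta^2d\rho dz\le C\rho_p^{-2}$. Lemma 2.3 now shows that
$$|u|\le C,\qquad \rho|\nabla f|\le C,\qquad \mu\le C\rho^{-4}\qquad\text{for }\rho\ge1 .$$
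For $p\in Z_1$, it follows that $n-f\ge1$ on a disc of radius $c\rho_p$ around $p$. Taking a maximal $10^{-3}$-separated subset of $Z_1$, we obtain
$$\mu(N(Z_1))\le C\int_{\rho>\rho_1/2}(n-f)^2\rho^{-4}dx. \tag{3.5}$$

*Step 3: the set $Z_1$.* Here $o(1)$ tends to zero as $\rho_1\to\infty$, uniformly in the solution. The function $-u$ is the Newtonian potential of $\mu-\nu$. By Step 2, $|u|\le C/\rho$ for $\rho\ge2$. Testing (2.4) with $\max\{u,-\delta\}$ gives $\int_{\{|u|<\delta\}}|\nabla u|^2\le\delta V$. Therefore
$$\int_{\rho>\sqrt{\rho_1}}|\nabla u|^2=o(1)E .$$

Let $\chi(\rho)\in[0,1]$ vanish for $\rho\le\sqrt{\rho_1}$ and equal $1$ for $\rho\ge\rho_1/2$, with $\rho|\chi'|\le C/\log\rho_1$. The choice $\xi=\chi^2(x_1,x_2,0)$ in (2.8) gives
$$\int\chi^2y^{-2}|D_\rho\Phi|^2=\int\chi^2(\partial_zu)^2+o(1)E=o(1)E .$$
For $\rho\ge1$ we have $y\asymp\rho$, and so $(n-f)^2\le C\rho^2S$. By (2.3) and Lemma 2.2,
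$$\int\chi^2\frac{(n-f)^2}{\rho^4}\le2\int\chi^2\frac{f_\rho^2}{\rho^2}+CE\int_0^\infty\rho(\chi')^2d\rho=o(1)E .$$
By (3.5), $\mu(N(Z_1))=o(1)E$. We conclude from (3.3) and (3.4), taking $\Lambda$ and $\rho_1$ large. ∎

## 4. Proof of Theorem 1.1

By Proposition 3.3 there are $L_k$-solutions $U_k$ with $|\nu_k|<E(U_k)/k\le c_*/k$. By Lemma 3.4, for large $k$ there is a point with $\rho_0\le\rho\le\rho_1$ at which $f_k\le3/4$. We translate it to the plane $z=0$.

On compact subsets of $\mathbb H$, the quantities $\mathcal E_p$ and $|\log y_p|$ are bounded uniformly in $k$. By Lemma 2.3, up to a subsequence and to gauge transformations,
$$u_k\to u\ \text{ in }C^1_{loc}(\mathbb H)\text{ and weakly in }D^{1,2},\qquad(\Phi_k,a_k)\to(\Phi,a)\ \text{ in }C^2_{loc}(\mathbb H).$$
The limit $U=(u,\Phi,a)$ solves (2.2) and satisfies $u\le0$, $f\le n$, $E\le c_*$ and
$$f\le3/4\quad\text{at some point of }\mathbb H. \tag{4.1}$$

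For $0\le\zeta\le1$ we have $\int\zeta\mu_k\le C\|\nabla\zeta\|_2+|\nu_k|$. Since segments have zero capacity, $\mu_k$ cannot concentrate on the axis. Thus $\mu_k\to\mu$ in $L^1_{loc}(\mathbb R^3)$, and $\Delta u=\mu$ in $\mathbb R^3$. Moreover
$$-u\le\sigma_\kappa\le-u+\log(1+n^2\rho^{-2}), \tag{4.2}$$
and the same holds for each $U_k$. So the functions $\sigma_\kappa$ converge in $L^1_{loc}$. The pointwise upper limit of $R_\kappa(U_k)$ is at most $R_\kappa(U)$. Hence (2.16) and (2.10) give
$$\Delta\sigma_\kappa\ge-C_\kappa R_\kappa\ \text{ in }\mathcal D'(\mathbb R^3),\qquad \Theta(x,r)\le-8\pi\bar u(x,r). \tag{4.3}$$

It remains to exclude singularities on the axis. The inequality $c_*<8\pi n$ enters in the next proposition.

**Proposition 4.1.** *There is $\rho_*>0$ such that $f\ge3/4$ for $\rho<\rho_*$.*

*Proof.* Since $m_*<n$, we can fix $\kappa\in(0,1/4]$ and $r_0\in(0,1]$ with $m_*+r_0<n-2\kappa$. Let $x$ be a point of the axis. Call a radius $s\le r_0$ *bad* if $f<2\kappa$ somewhere on $\partial B_s(x)$. By (2.11) and (2.12), every bad radius satisfies
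$$\liminf_kK_k(x,s)\ge c_1:=8\pi\log\frac{n-2\kappa}{m_*+r_0}>0. \tag{4.4}$$

*Step 1: points where $f$ is small.* Let $f(p)<3/4$ and $\rho_p\le1$. By (2.11), Lemma 2.7 applies to $U_k$ at $p$, with a fixed $C_0$, for all large $k$. In particular $M_k(x_p,r_p)\ge-C$. By (2.9) and (2.11), if $r_p<r_0$,
$$\int_{r_p}^{r_0}K_k(x_p,s)\,\frac{ds}s\le C\qquad\text{for large }k. \tag{4.5}$$
By (2.11) and the Poincaré inequality, we also have
$$\Theta_k(x_p,10\rho_p)\le C+8\pi\psi_k(x_p,10\rho_p)\le C+C\,\Theta_k(x_p,10\rho_p)^{1/2}.$$
Together with Lemma 2.3(iii), this gives in the limit
$$\mu(B_{10\rho_p}(x_p))\le C\rho_p,\qquad \rho|\nabla f|\le C\ \text{ on }\mathbb D_p^{1/16}. \tag{4.6}$$

*Step 2: an almost homogeneous shell.* Suppose that the statement is false, and let $\delta\in(0,1)$. Choose $p$ as in Step 1 with $\rho_p$ very small, and take $x_p$ as origin. By (4.5) and the pigeonhole principle, there is $r\le r_0/8$ such that
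$$\int_r^{8r}K_k(0,s)\,ds\le\delta r$$
along a subsequence. Write $s=|x|$, $\Sigma=\{r<s<8r\}$ and $\Sigma'=\{2r<s<4r\}$. By Fatou's lemma,
$$\int_\Sigma\Big[\Big(\partial_su-\frac1s\Big)^2+y^{-2}|D_s\Phi|^2+\beta^2\Big]dx\le\delta r. \tag{4.7}$$
By (4.4), the bad radii in $(r,8r)$ have measure at most $\delta r/c_1$. Testing $\Delta u=\mu$ with a radial cutoff and using (4.7), we also get $\mu(\Sigma')\le Cr$.

*Step 3: $R_\kappa$ is small in the shell.* Let $Y=\{f\le\kappa\}$. Consider the points $q\in Y$ with $\frac32r\le|q|\le5r$ and $z_q\ge0$. By (4.6), for a small constant $c$, the interval $I_q=(|q|-c\rho_q,|q|+c\rho_q)$ lies in $(r,8r)$ and consists of bad radii.

Vitali's lemma gives disjoint intervals $I_{q_i}$ such that every $I_q$ meets some $I_{q_i}$ with $\rho_q\le2\rho_{q_i}$. In that case
$$|z_q-z_{q_i}|\le\big||q|-|q_i|\big|+\rho_q+\rho_{q_i}\le6\rho_{q_i},$$
so that $N(\{q\})\subset B_{10\rho_{q_i}}(x_{q_i})$. Moreover $\sum_i\rho_{q_i}\le C\delta r$. The points with $z_q\le0$ are treated in the same way. By (4.6),
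$$\mu(N(Y)\cap\Sigma')\le C\delta r .$$

Fix a nonzero $\zeta_0\in C_c^\infty(2,4)$ with $0\le\zeta_0\le1$, and put $\zeta(x)=\zeta_0(|x|/r)$. The first inequality in (2.15), with $\eta=\zeta\eta_Y$, gives
$$\int\zeta\eta_Y\mu_Q\le C\Big(\int_{\Sigma'}\beta^2\Big)^{1/2}\mu(\Sigma')^{1/2}\le C\sqrt\delta\,r .$$
Hence $\int\zeta R_\kappa\le C\sqrt\delta\,r$, and (4.3) yields
$$\int\sigma_\kappa\Delta\zeta\ge-C\sqrt\delta\,r. \tag{4.8}$$

*Step 4: contradiction.* Along rays from the origin, $\partial_s\log\rho=1/s$. Thus $\partial_s\sigma_\kappa=\partial_sG-1/s$ and, by (2.5),
$$|\partial_sG|^2\le\Big(\partial_su-\frac1s\Big)^2+y^{-2}|D_s\Phi|^2 .$$
Integrating by parts along each ray and using (4.7), we find
$$\int\sigma_\kappa\Delta\zeta=\int\frac{\partial_s\zeta}s\,dx+O(\sqrt\delta\,r)=-4\pi r\int_2^4\zeta_0(t)\,dt+O(\sqrt\delta\,r).$$
For small $\delta$ this contradicts (4.8). ∎

We record a consequence of (2.15). Suppose that $f\ge f_0>0$ for $\rho<\rho'$, and let $0<\gamma<2f_0$. Take $\eta=\chi(\rho)\max\{\rho,t\}^{-\gamma}$, where $\chi$ is supported in $[0,\rho')$ and equals $1$ near $0$. The term coming from the derivative of the power is at most $\frac\gamma{2f_0}\int\eta\mu_Q$, and it can be absorbed. Letting $t\to0$, we obtain the Agmon type estimate
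$$\int_{\rho<\rho'}\rho^{-\gamma}\mu_Q\,dx<\infty. \tag{4.9}$$

**Proposition 4.2.** *The function $u$ is bounded, and $U$ is an $L$-solution with $\nu=0$ for some $L$.*

*Proof.* Here constants may depend on $U$. Take $\kappa=1/2$, so that $R_\kappa=\mu_Q$ for $\rho<\rho_*$. By Proposition 4.1, (4.9) holds with $\gamma=1$.

Let $x$ be on the axis. By (4.3), for a.e. $s<s'<\rho_*$ the spherical means of $\sigma_\kappa$ satisfy
$$\bar\sigma_\kappa(x,s)\le\bar\sigma_\kappa(x,s')+C\int_{B_{s'}(x)}\frac{\mu_Q(x')}{|x-x'|}\,dx'\le\bar\sigma_\kappa(x,s')+C .$$
Choose $s'\ge\rho_*/2$. By (4.2) and the bound $|\bar u(x,s')|\le C\|\nabla u\|_2/\sqrt{s'}$, the right side is bounded independently of $x$. Using (4.2) again, and the monotonicity of $\bar u$ in $s$, we get $\bar u(x,s)\ge-C$ for all $s>0$.

By (4.3), $\Theta(x,s)\le C$ for all $x$ on the axis and all $s>0$. Hence $\mathcal E_p\le C$ and $u_p\ge-C$ for every $p\in\mathbb H$. Lemma 2.3(ii) shows that $u$ is bounded.

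Lemma 2.2 for $U_k$ and Fatou's lemma give $\int S(\rho,z)\,dz\le C$ for all $\rho$. So $\liminf_{\rho\to0}S<\infty$ for a.e. $z$. Since $y\le C\rho$ and $\int f_\rho^2\rho^{-2}dx<\infty$, it follows that $f(0^+,z)=n$ for a.e. $z$. Finally, (2.3) gives $\int(n-f)^2\rho^{-4}dx<\infty$. ∎

*Proof of Theorem 1.1.* By Propositions 4.2 and 2.5, $U$ defines a smooth solution $(u,A)$ of $(\mathcal P)$ with winding number $n$, bounded $u$ and $E\le c_*$. By (4.1), $f$ is not constant, so $E>0$ and $u\not\equiv0$. The inequality $c_*<8\pi n$ follows from $6n^2+3\le9n^2$ and $3\pi<4e$.

*The solution is not spherically symmetric.* Since $n\ge2$, we have $f\ge3/2$ near the axis. So (4.9) holds with $\gamma=2$, and $b^2/\rho^2$ is integrable there. Now $|b|=|F(\partial_\rho,\partial_z)|$ and $F$ is continuous. Hence $\iota_{\partial_z}F=0$ on the axis.

Suppose that the solution is spherically symmetric, up to gauge, about some point. This point is the unique centre of symmetry of $u\in L^6$, so it lies on the axis. The function $|\iota_{\partial_r}F|$ is radial and vanishes on the axis, so it vanishes identically. In the radial gauge this gives $A=0$, a contradiction.

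*The connection is irreducible.* Suppose that $h$ is constant. Then $h=0$, because the energy is finite. Thus $b=0$ and, by (2.2), $(i\Phi,D\Phi)=0$. In a gauge with $a=0$, the phase of $\Phi$ is constant near the axis, and we may take it to be zero. The function $\operatorname{Im}\Phi$ solves $\operatorname{div}(y^{-2}\nabla\operatorname{Im}\Phi)=0$, so it vanishes identically by unique continuation. Testing (2.2) with $\eta_j^2(\Phi-n)$ and using (2.3), we get $\Phi\equiv n$. This contradicts (4.1).

So $h$ is not constant, and there is a point where $b\ne0$ and $D\Phi\ne0$. There the curvature takes two nonzero orthogonal values. Hence the adjoint bundle has no nonzero parallel section, even off the axis, and $A$ is irreducible.

*The solution determines $n$.* Suppose that it has winding numbers $n$ and $n'$ with respect to two axes. The rotations around both axes preserve $u$, so they have a common fixed point. If the axes were different, these rotations would generate all rotations about that point, which we have excluded. So the axes coincide.

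The section $\Xi=\operatorname{Re}\Phi\,\tau_3+\operatorname{Im}\Phi\,\tau_1$ satisfies $d_A\Xi=-\iota_{\partial_\varphi}F$. By irreducibility, this equation determines $\Xi$, up to the sign given by the orientation of the axis. Since $|\Xi|\to n$ at the axis, $n=n'$. ∎
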